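# The Trouvé group: exact index, optimal weights, and continuity of the flow map

Claude

*Autonomous unpublished manuscript*

**Abstract.** For several classes $\mathcal A$ of test functions on $\mathbb R^d$, Nenning and Rainer proved that the Trouvé group $\mathcal G_{\mathcal A}$ is the identity component of $\operatorname{Diff}\mathcal A$. We find the necessary and sufficient condition on the weight sequence for this theorem to hold, and we compute the quotient $\operatorname{Diff}\mathcal A/\mathcal G_{\mathcal A}$. For the classes without decay it is trivial in every dimension $d\ne4$, so every diffeomorphism of the class is a flow. For the decaying classes and $d\ge5$ it is the group of homotopy $(d+1)$-spheres. We also prove that the flow depends continuously on the vector field in the ultradifferentiable classes, which Nenning and Rainer left open.

## 1. Introduction

### 1.1. Setting

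Put $I=[0,1]$. Functions are smooth maps $\mathbb R^d\to\mathbb R^d$ unless called scalar. We write $[f]_j(x)=|D^jf(x)|/j!$, using the operator norm.

The *unweighted classes* are $\mathcal B$ (all derivatives, including the zeroth, bounded), $W^{\infty,p}$ for $1\le p<\infty$, the Schwartz space $\mathcal S$, and $\mathcal D=C_c^\infty$.

A *weight sequence* is a positive sequence $M$ with $M_0=1$ such that $N_k=k!M_k$ is log-convex and $N_k^{1/k}\to\infty$. Set $m_k=M_k^{1/k}$ and
$$\|f\|_\rho=\sup_{j\ge0}\frac{\|w_\rho[f]_j\|_{L^p}}{\rho^jM_j}.$$
The *weighted classes* correspond to the following choices.

- $W^{[M],p}$: here $w_\rho=1$ and $1\le p\le\infty$. We put $\mathcal B^{[M]}=W^{[M],\infty}$.
- $\mathcal S^{[M]}_{[L]}$: here $p=\infty$ and $w_\rho(x)=\sup_{l\ge0}(1+|x|)^l/(\rho^l\,l!\,L_l)$, where $L_l\ge1$.
- $\mathcal D^{[M]}$: here $p=\infty$, $w_\rho=1$, and $f$ has compact support.

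The Roumieu class, $[M]=\{M\}$, requires $\|f\|_\rho<\infty$ for some $\rho$. Its *steps* are the Banach spaces $\{\|f\|_n<\infty\}$. The Beurling class, $[M]=(M)$, requires $\|f\|_\rho<\infty$ for all $\rho>0$. A Fréchet class is its own only step. In the compactly supported classes, the $n$-th step also requires support in the closed ball of radius $n$. Each class is the locally convex inductive limit of its steps.

As in [NR], let $\mathcal F_{\mathcal A}$ be the union of the spaces $L^1(I,E)$ over the steps $E$ of $\mathcal A$, with integrability by seminorm. It carries the seminorms $\int_Iq(u(t))\,dt$, where $q$ is a continuous seminorm on $\mathcal A$. Let $\Phi_u(t)=\mathrm{Id}+\phi_u(t)$ be the flow of $u$, and define
$$\mathcal G_{\mathcal A}=\{\Phi_u(1):u\in\mathcal F_{\mathcal A}\},\qquad 
\operatorname{Diff}\mathcal A=\{\Phi\in\mathrm{Id}+\mathcal A:\inf_x\det D\Phi(x)>0\}.$$
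Elements of $\operatorname{Diff}\mathcal A$ are proper local diffeomorphisms, hence diffeomorphisms. The set $\operatorname{Diff}\mathcal A$ is open in $\mathrm{Id}+\mathcal A$. Its identity component $\operatorname{Diff}_0\mathcal A$ therefore consists of the endpoints of polygonal paths in it that start at $\mathrm{Id}$.

### 1.2. Previous results

Nenning and Rainer [NR, Theorem 4.3] proved $\mathcal G_{\mathcal A}=\operatorname{Diff}_0\mathcal A$ for the unweighted classes. They proved it for the weighted classes when $M$ is increasing, log-convex and of moderate growth, with $m_k\to\infty$ in the Beurling case. In these cases $\operatorname{Diff}\mathcal A$ is a regular Lie group [MM, KMR]. They did not determine which diffeomorphisms lie in $\operatorname{Diff}_0\mathcal A$. They also left open the continuity of $u\mapsto\phi_u$ in the weighted classes [NR, §5].

For *local* Denjoy–Carleman classes that are closed under differentiation, Rainer and Schindl [RS] characterized stability under composition, inversion and solving ODEs. Their condition, which goes back to Rudin and Komatsu, is that $(m_k)$ be almost increasing.

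Smooth dependence on $L^1$ vector fields is known for compactly supported smooth diffeomorphisms [G1], for analytic diffeomorphisms of compact manifolds [G2], and for groups including $\operatorname{Diff}\mathcal B$ and $\operatorname{Diff}\mathcal S$ [GS].

### 1.3. New results

Consider the condition
$$\sup_{1\le j\le k}\frac{m_j}{m_k}<\infty,\qquad\text{and in the Beurling case also } m_k\to\infty. \tag{R}$$

**Theorem A.** *Let $M$ be any weight sequence and let $\mathcal A\ne0$ be a weighted class. The following are equivalent.*

1. *Condition (R) holds.*
2. *$\mathcal G_{\mathcal A}=\operatorname{Diff}_0\mathcal A$.*
3. *The time-one map of every autonomous field $u\in\mathcal A$ lies in $\mathrm{Id}+\mathcal A$.*
4. *$\operatorname{Diff}\mathcal A$ is a group.*

*If they hold, then $\phi_u\in C(I,\mathcal A)$ for every $u\in\mathcal F_{\mathcal A}$.*

For example, Theorem A applies to $M_k=2^{k^2}$, which does not have moderate growth. It also applies to $M_k=2^{k^3}$, which is not even derivation closed.

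**Theorem B.** *Let $\mathcal A$ be an unweighted class, or a nonzero weighted class satisfying (R).*

*(a) If $\mathcal A$ is $\mathcal B$ or $\mathcal B^{[M]}$ and $d\ne4$, then $\mathcal G_{\mathcal A}=\operatorname{Diff}\mathcal A$.*

*(b) For all the other classes and every $d$,*
$$\operatorname{Diff}\mathcal A/\mathcal G_{\mathcal A}\cong\pi_0\operatorname{Diff}_\partial(D^d).$$
*This group is trivial for $d\le3$. For $d\ge5$ it is the finite group $\Theta_{d+1}$ of homotopy spheres.*

Thus on $\mathbb R^6$ the Trouvé group has index $28$ for every decaying class, and index $1$ for $\mathcal B$ and $\mathcal B^{[M]}$. Part (b) follows from Theorem A, [NR], and classical results. Part (a) is the main topological result, and its difficulty is that the isotopy must have bounds uniform over all of $\mathbb R^d$. I do not settle (a) for $d=4$.

**Theorem C.** *For every weighted class satisfying (R), the map*
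$$\mathcal F_{\mathcal A}\to C(I,\mathcal A),\qquad u\mapsto\phi_u,$$
*is continuous. If moreover $M_{k+1}\le C^{k+1}M_k$ for some $C$, then it is smooth: all iterated directional derivatives exist and are jointly continuous.*

Both conclusions of Theorem C apply to all weights in the main theorem of [NR].

Theorem A also shows that Proposition 4.9 of the arXiv version of [NR] needs the hypothesis $m_k\to\infty$, and that Theorem 6.4(2) there fails. For instance, the flow of $\sin x$ is $2\arctan(e^t\tan(x/2))$ near $0$, which is not entire for $t\neq0$. The main theorem of [NR] does assume $m_k\to\infty$ in the Beurling case.

## 2. Preliminaries

Log-convexity of $(N_k)$ gives $N_jN_k\le N_{j+k}$ and shows that $N_k^{1/k}$ increases. Hence
$$M_jM_k\le2^{j+k}M_{j+k},\qquad\text{and}\qquad m_j\le e\,\frac kj\,m_k\quad(1\le j\le k). \tag{2.1}$$
By the Leibniz rule, multiplication by a scalar function of class $\mathcal B^{[M]}$ is continuous on each weighted class. The classes are invariant under translations and dilations.

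The Sobolev embedding $W^{d,p}\subset L^\infty$ and the inequality $N_{j+i}\le N_{j+d}/N_{d-i}$ for $i\le d$ give
$$\|[f]_j\|_{L^\infty}\le C_\rho\|f\|_\rho(2\rho)^jM_{j+d}. \tag{2.2}$$
In particular $\mathcal A\subset\mathcal B$ continuously.

We use the standard facts about flows of $u\in L^1(I,\mathcal B)$; see [Y, Ch. 8] and [NR, §4]. The maps $\Phi_u(t)$ are orientation preserving smooth diffeomorphisms, and the flow equation may be differentiated in $x$. Moreover
$$|\phi_u(t)|\le\int_I\|u\|_{L^\infty},\qquad |D(\Phi_u(t)^{\pm1})|\le\exp\int_I\|Du\|_{L^\infty}.$$

**Lemma 2.1.** *Every nonzero weighted class contains an even scalar Schwartz function $\psi$ with $\psi\ge0$, $\hat\psi\ge0$ and $\psi(0)=1$. For $W^{[M],p}$ one can take $\hat\psi$ compactly supported.*

*Proof.* For $W^{[M],p}$ take a real $g_0\ne0$ with $\hat g_0\in C_c^\infty$. In the other cases take any nonzero scalar $g_0$ of the class. Put $g=g_0^2$, and let $\psi$ be the normalized convolution of $g(x)$ with $g(-x)$.

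Only membership in the class needs checking. For $W^{[M],p}$ it follows from Bernstein's inequality and $N_k^{1/k}\to\infty$. For $\mathcal D^{[M]}$ it is immediate. For $\mathcal S^{[M]}_{[L]}$ it follows from
$$(1+|x|)^l\le2^l\big((1+|y|)^l+(1+|x-y|)^l\big)$$
and $\|[g]_j\|_{L^1}\le C_\rho\|g\|_\rho\rho^jM_j$. ∎

For $k\ge2$, a *$k$-pattern* is a tuple $j_0\ge j_1\ge\dots\ge j_r\ge2$, with $r\ge0$, such that $\sum_i(j_i-1)=k-1$. There are at most $2^k$ patterns. The next lemma absorbs the index shift in (2.2) without any upper growth condition on $M$.

**Lemma 2.2.** *Suppose $m_j\le Hm_k$ for $1\le j\le k$.*

*(a) There is $C\ge1$ such that every $k$-pattern satisfies*
$$M_{j_0}\prod_{i=1}^rM_{j_i+d}\le C^kM_k.$$

*(b) If also $m_k\to\infty$, then for every $B\ge1$ there is $C_B$ such that every $k$-pattern satisfies*
$$B^rM_{j_0}\prod_{i=1}^rM_{j_i+d}\le C_B(4C)^kM_k.$$

*Proof.* (a) Log-convexity gives $N_{n+s}^2\le N_{2s}N_{2n}$. Since $(2n)!\le4^nn!^2$, we get $M_{n+s}\le N_{2s}^{1/2}(2m_{2n})^n$. So there is $C_0\geq1$ with
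$$M_{n+s}\le(C_0m_l)^n\qquad(n\ge1,\ l\ge2n,\ s\in\{1,d+1\}). \tag{2.3}$$

If $2(j_0-1)\le k$, apply (2.3) with $l=k$ to every factor. The product is at most $(C_0m_k)^{k-1}\le C_0^{k-1}HM_1^{-1}M_k$.

Otherwise $n:=k-j_0=\sum_{i\ge1}(j_i-1)$ is less than $k/2$, and we may assume $n\ge1$. By (2.3) with $l=2n$,
$$\prod_{i\ge1}M_{j_i+d}\le C_0^nM_{2n}^{1/2}.$$
Also $N_{k-n}^2N_{2n}\le N_kN_{k-2n}N_{2n}\le N_k^2$. Hence $M_{k-n}M_{2n}^{1/2}\le\binom knM_k\le2^kM_k$, which proves (a).

(b) Choose $J$ with $2^J\ge B$. Let $j_1,\dots,j_{r'}$ be the entries after $j_0$ that exceed $J$, and put $n=\sum_{i>r'}(j_i-1)$. Then $(j_0,\dots,j_{r'})$ is a $(k-n)$-pattern, and $B^{r'}\le2^k$.

The remaining factors $BM_{j_i+d}$ have product at most $D^n$, where $D$ depends on $B$ but not on the pattern. Since $m_n\to\infty$, we have $D^n\le C_BM_n$. The whole product is thus at most $C_B(2C)^kM_{k-n}M_n$. Now apply (2.1). ∎

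## 3. Sufficiency of (R)

Assume (R). Call a set of functions *bounded* if it is bounded in some step $E$. Call a set of time-dependent fields bounded if it is bounded in some $L^1(I,E)$. A subset of $\operatorname{Diff}\mathcal A$ is bounded if the functions $\Phi-\mathrm{Id}$ form a bounded set and the Jacobians have a common positive lower bound.

**Proposition 3.1.** *If $u$, $g$ and $\Phi=\mathrm{Id}+f$ range over bounded sets and $t\in I$, then $\phi_u(t)$, $\Phi^{-1}-\mathrm{Id}$ and $g\circ\Phi$ range over bounded subsets of $\mathcal A$.*

*Proof.* Let $h$ be one of these three functions. Define, respectively,
$$A_j=\int_I[u(s)]_j\circ\Phi_u(s)\,ds,\qquad A_j=[f]_j\circ\Phi^{-1},\qquad A_j=[g]_j\circ\Phi+[f]_j.$$
Put $A_0^*=A_0$ and $A_1^*=A_1$. For $k\ge2$, let $A_k^*$ be the pointwise maximum of $A_{j_0}\cdots A_{j_r}$ over all $k$-patterns. We claim that
$$[h]_k\le K^{k+1}A_k^*, \tag{3.1}$$
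where $K\ge1$ depends only on the $C^1$ bounds of the data and the lower bound for the Jacobians. This is immediate for $k\le1$.

In the first case put $y_k=\sup_t[\Phi_u(t)]_k$, and in the second put $y_k=[\Phi^{-1}]_k$. In the first case apply Faà di Bruno's formula to the flow equation and use Gronwall's inequality. In the second apply it to $\Phi\circ\Phi^{-1}=\mathrm{Id}$. Both give, pointwise,
$$y_1\le K_0,\qquad y_k\le K_0\sum_{j=2}^kA_j\sum_{\substack{\alpha_1+\dots+\alpha_j=k\\ \alpha_i\ge1}}y_{\alpha_1}\cdots y_{\alpha_j}\quad(k\ge2),$$
with $K_0\ge1$ depending only on the stated bounds.

By iteration, $y_k$ is bounded by a sum over plane rooted trees with $k$ leaves in which each internal vertex has at least two children. Every vertex contributes a factor $K_0$, and a vertex with $j\geq2$ children also contributes $A_j$. Such a tree has fewer than $2k$ vertices, so there are at most $16^k$ trees. The numbers of children of the internal vertices form a $k$-pattern. This proves (3.1) in these two cases.

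In the third case, Faà di Bruno's formula bounds $[h]_k$ by $2^{k-1}$ terms of the form $([g]_j\circ\Phi)\prod_{i=1}^j[\Phi]_{\alpha_i}$. Bound the first derivatives by a constant. The remaining indices form a $k$-pattern, because $(j-1)+\sum(\alpha_i-1)=k-1$. This proves (3.1).

Enlarge $K$ so that all displacements are at most $K-1$. Then $w_{K\rho}\le w_\rho\circ\Psi$ for each diffeomorphism $\Psi$ occurring above. Let $\rho$ be such that the data are bounded for $\|\cdot\|_\rho$. A change of variables, Minkowski's inequality and (2.2) give
$$\|w_{K\rho}A_j\|_{L^p}\le B\rho^jM_j,\qquad \|A_j\|_{L^\infty}\le B(2\rho)^jM_{j+d},$$
where $B$ depends on $\rho$ and the bounded sets. Estimate $A_{j_0}$ by the first inequality and the other factors by the second. Since $\sum j_i=k+r$, we obtain
$$\|w_{K\rho}A_k^*\|_{L^p}\le B(4\rho)^k\max_{k\text{-patterns}}(2\rho B)^rM_{j_0}\prod_{i\ge1}M_{j_i+d}\qquad(k\ge2).$$

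In the Roumieu case, Lemma 2.2(a) and $r\le k$ now bound $\|h\|_\sigma$ for some fixed $\sigma$. In the Beurling case, Lemma 2.2(b) bounds $\|h\|_{16CK\rho}$. There $\rho$ is arbitrary, and $C$ and $K$ do not depend on it.

Finally, if the data are supported in a fixed ball, so is $h$. ∎

**Lemma 3.2.** *If $(f_n)$ is bounded in a step $E$ and $\|f_n\|_{L^p}\to0$, then $f_n\to0$ in a step depending only on $E$.*

*Proof.* It suffices to show that $\sup_n\|f_n\|_\rho\le B$ implies $\|f_n\|_{2\rho}\to0$. The interpolation inequality
$$\|D^jf\|_{L^p}^2\le C_j\|f\|_{L^p}\|D^{2j}f\|_{L^p}$$
gives $\|D^jf_n\|_{L^p}\to0$ for each $j$. In the Gelfand–Shilov case we also use
$$\|(1+|x|)^lD^jf\|_{L^\infty}^2\le\|(1+|x|)^{2l}D^jf\|_{L^\infty}\|D^jf\|_{L^\infty}.$$
So each term in the supremum defining $\|f_n\|_{2\rho}$ tends to zero. The term with index $j$ is at most $2^{-j}B$; in the Gelfand–Shilov case the term with index $(j,l)$ is at most $2^{-j-l}B$. Hence the supremum tends to zero. ∎

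*Proof that (1) implies (2), (3) and (4) in Theorem A.* Proposition 3.1 gives (3) and (4).

For $u,v$ in a bounded set, the flow equation and Gronwall's inequality give
$$|\phi_u(t)-\phi_v(t)|\le C\int_I|u(s)-v(s)|\circ\Phi_v(s)\,ds.$$
Taking $L^p$ norms here and in the flow equation yields, for $t'\le t$,
$$\|\phi_u(t)-\phi_v(t)\|_{L^p}\le C\int_I\|u-v\|_{L^p},\qquad
\|\phi_u(t)-\phi_u(t')\|_{L^p}\le C\int_{t'}^t\|u\|_{L^p}. \tag{3.2}$$
By Proposition 3.1 and Lemma 3.2, $\phi_u\in C(I,\mathcal A)$. Hence $\mathcal G_{\mathcal A}\subset\operatorname{Diff}_0\mathcal A$.

Conversely, as in [NR], let $\gamma_t$ be a polygonal path in $\operatorname{Diff}\mathcal A$ starting at $\mathrm{Id}$. It is the flow of $u(t)=\dot\gamma_t\circ\gamma_t^{-1}$, and the functions $u(t)$ form a bounded set by Proposition 3.1. On a segment where $\dot\gamma_t=g$, the derivative
$$\partial_tu(t)=-\big(Dg\,(D\gamma_t)^{-1}g\big)\circ\gamma_t^{-1}$$
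is bounded in $L^p$. By Lemma 3.2, $u$ is piecewise continuous into a step. Thus $u\in\mathcal F_{\mathcal A}$ and $\gamma_1\in\mathcal G_{\mathcal A}$. ∎

## 4. Necessity of (R)

Clearly (2) implies (3). We show that each of (3) and (4) implies (R). The test field is a variant of Bang's classical extremal function.

**The test field.** Let $\varepsilon_j\in(0,1]$ be any sequence tending to zero, and put $\nu_j=N_j/N_{j-1}$. Log-convexity gives $N_j\nu_j^{k-j}\le N_k$ for all $k\ge0$. Define
$$b(s)=\sum_{j\ge1}2^{-j}N_j\nu_j^{-j}\sin(\varepsilon_j\nu_js).$$
The $k$-th derivative of the $j$-th term is bounded by $2^{-j}\varepsilon_j^kN_k$. Each single term is of class $\mathcal B^{(M)}$, because $N_k^{1/k}\to\infty$. Since $\varepsilon_j\to0$, it follows that $b$ is of class $\mathcal B^{(M)}$.

With $\psi$ from Lemma 2.1, set
$$u(x)=\delta\,\psi(x)b(x_1)e_1\in\mathcal A,$$
where $\delta>0$ is so small that $|Du|\le1/2$. On the first coordinate axis, $u(se_1)=a(s)e_1$ with $a$ odd.

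For an odd function $F$, let $\widetilde F(z)$ denote the formal Taylor series $-iF(iz)$. This operation respects sums and composition. Since $\hat\psi\ge0$, the formal series $\psi(ize_1)$ has nonnegative coefficients. Therefore $\widetilde a(z)=\sum a_jz^j$ has nonnegative coefficients, and
$$a_j\ge\delta(\varepsilon_j/2)^jM_j\qquad(j\text{ odd}). \tag{4.1}$$

Let $\Phi$ be the time-one map of $u$ in case (3), and $\Phi=(\mathrm{Id}-u)^{-1}$ in case (4). By hypothesis $\Phi-\mathrm{Id}\in\mathcal A$. Write $\Phi(se_1)=F(s)e_1$ and $\widetilde F(z)=\sum c_kz^k$. We claim that
$$c_{1+n(j-1)}\ge a_j^n\qquad(j\ge3\text{ odd},\ n\ge1). \tag{4.2}$$

In case (3), the formal flow solves $\partial_t\widetilde F_t=\widetilde a(\widetilde F_t)$ with $\widetilde F_0=z$. This is a triangular system for the coefficients. By induction they are nonnegative and nondecreasing in every $a_i$. So $\widetilde F$ dominates, coefficient by coefficient, the time-one map of the single monomial $a_jz^j$. That map is
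$$z\big(1-(j-1)a_jz^{j-1}\big)^{-1/(j-1)}
=\sum_{n\ge0}\frac{\prod_{i=0}^{n-1}(1+i(j-1))}{n!}\,a_j^nz^{1+n(j-1)},$$
which gives (4.2).

In case (4), we have $\widetilde F=z+\widetilde a(\widetilde F)$ and $0\le a_1\le1/2$. Hence all $c_k$ are nonnegative, $c_1\ge1$, and $c_{k+j-1}\ge a_jc_k$. This again gives (4.2).

**Deducing (R).** By (2.2) and (4.2),
$$a_j^n\le B\sigma^kM_{k+d},\qquad k=1+n(j-1). \tag{4.3}$$
This holds for some $\sigma$ in the Roumieu case. In the Beurling case it holds for every $\sigma>0$, with $B$ depending on $\sigma$.

Taking $j=3$ and using (2.1) gives $\liminf_l m_l\ge\sqrt{a_3}/(2e\sigma)$. So $m_l\to\infty$ in the Beurling case. In both cases there is $c\in(0,1]$ with $M_l\ge c^l$ for all $l$.

Now let $n\ge d+1$. Since $jn=(k+d)+(n-d-1)$, (2.1) gives $M_{k+d}\le(2/c)^{jn}M_{jn}$. Take $jn$-th roots in (4.3) and use (4.1). We obtain
$$\varepsilon_jm_j\le Cm_{jn}\qquad(j\ge3\text{ odd},\ n\ge d+1).$$
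If $l\ge(d+1)j$, take $n=\lfloor l/j\rfloor$; then $m_{jn}\le2em_l$ by (2.1). If $j\le l<(d+1)j$, then (2.1) gives $m_j\le e(d+1)m_l$ directly.

Put $H_j=m_j/\inf_{l\ge j}m_l<\infty$. We have shown that $\varepsilon_jH_j$ is bounded over odd $j$. The null sequence $(\varepsilon_j)$ was arbitrary, so $H_j$ is bounded over odd $j$. For even $j$, (2.1) gives $H_j\le2eH_{j+1}$. This proves (R) and completes the proof of Theorem A. ∎

## 5. Proof of Theorem C

We may assume $\mathcal A\neq0$. By (3.2), Proposition 3.1 and Lemma 3.2, the flow map is *uniformly* continuous on bounded subsets of $L^1(I,E)$, for every step $E$. If $\mathcal A$ is a Fréchet space, then $\mathcal F_{\mathcal A}$ is metrizable and continuity follows.

In the remaining cases, fix $u\in\mathcal F_{\mathcal A}$, a continuous seminorm $q$ on $\mathcal A$, and $\varepsilon>0$.

**Roumieu classes.** We adapt the telescoping argument of [G2, Theorem D], with uniform continuity in place of Lipschitz continuity. Let $E^1\subset E^2\subset\cdots$ be the steps, whose norms decrease. Discarding finitely many, assume $u\in L^1(I,E^1)$. Write $|v|_i$ for the norm of $L^1(I,E^i)$.

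Choose $0<\delta_i\le2^{-i}$ such that
$$|w|_i\le|u|_1+1,\quad |v|_i\le\delta_i\quad\Longrightarrow\quad\sup_tq\big(\phi_{w+v}(t)-\phi_w(t)\big)\le2^{-i}\varepsilon.$$
Define
$$q'(f)=\inf\Big\{\sum_i\|f_i\|_{E^i}/\delta_i:\ f=\sum_if_i\text{ is a finite sum with }f_i\in E^i\Big\}.$$
This is a continuous seminorm on $\mathcal A$.

Suppose $v\in L^1(I,E^n)$ and $\int_Iq'(v)<1/2$. Approximate $v$ within $\delta_n/8$ in $L^1(I,E^n)$ by a simple function. Decompose its finitely many values almost optimally for $q'$, and add the approximation error to the $n$-th summand. This writes $v$ as a finite sum $\sum v_i$ with $|v_i|_i\le\delta_i$. Adding $v_1,v_2,\dots$ to $u$ one at a time gives
$$\sup_tq\big(\phi_{u+v}(t)-\phi_u(t)\big)\le\varepsilon.$$

**The class $\mathcal D^{(M)}$.** Put $R=1+\int_I\|u\|_{L^\infty}$. Convolving indicator functions with $\psi/\int\psi$ produces a locally finite partition of unity $(\theta_n)$ of class $\mathcal D^{(M)}$. It also produces cutoffs $\chi_n$ of this class, with locally finite supports, that equal $1$ on the $R$-neighbourhood of $\operatorname{supp}\theta_n$. If $\int_I\|v\|_{L^\infty}<R$, then
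$$\phi_v=\sum_n\theta_n\phi_{\chi_nv}.$$
By the result for $\mathcal B^{(M)}$, there are continuous seminorms $q_n$ on $\mathcal B^{(M)}$ such that
$$\int_Iq_n(\chi_n(v-u))<1\quad\Longrightarrow\quad\sup_tq\big(\theta_n(\phi_{\chi_nv}(t)-\phi_{\chi_nu}(t))\big)\le2^{-n}\varepsilon.$$
The seminorm $f\mapsto\sum_nq_n(\chi_nf)$ is continuous on $\mathcal D^{(M)}$, since the sum is finite on each step. Continuity at $u$ follows.

**Smoothness.** Assume $M_{k+1}\le C^{k+1}M_k$. Let $v_0=u,v_1,\dots,v_n\in\mathcal F_{\mathcal A}$. Fix an even scalar function $\eta$ of the same class on $\mathbb R^{n+1}$ with $\eta(0)=1$, for example $\eta(\lambda)=\prod_i\psi(\lambda_ie_1)$. Put
$$c(\lambda)=\eta(\lambda)\,(1+\sin\lambda_0,\ \sin\lambda_1,\dots,\sin\lambda_n).$$
Then $c(0)=(1,0,\dots,0)$ and $Dc(0)$ is the identity.

The field
$$U(t)(x,\lambda)=\Big(\sum_{i=0}^nc_i(\lambda)v_i(t)(x),\ 0\Big)$$
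is an admissible field of the same class on $\mathbb R^{d+n+1}$. It depends continuously and linearly on $(v_0,\dots,v_n)$. By the continuity already proved, $\phi_U$ depends continuously on $(v_0,\dots,v_n)$. The first $d$ components of $\phi_U(t)(\cdot,\lambda)$ are $\phi_{\sum c_i(\lambda)v_i}(t)$.

Sobolev's inequality in the variable $\lambda$ gives
$$\|w_\rho D_x^j\partial_\lambda^\beta f(\cdot,\lambda)\|_{L^p(\mathbb R^d)}\le C_{\rho,\beta}\|f\|_\rho\,\rho^jN_{j+|\beta|+n+1}.$$
By hypothesis, $N_{j+s}\le C_s^{j+1}N_j$ for each $s$. So for each $\beta$, the operators $f\mapsto\partial_\lambda^\beta f(\cdot,\lambda)$ map steps continuously into steps, uniformly in $\lambda$.

Taylor's formula now shows that $\lambda\mapsto\phi_{\sum c_i(\lambda)v_i}\in C(I,\mathcal A)$ is smooth. Its derivatives at $0$ depend continuously on $(v_0,\dots,v_n)$. Since $c$ is a local diffeomorphism, the iterated derivative of the flow map at $u$ in the directions $v_1,\dots,v_n$ exists and is a fixed linear combination of these derivatives. ∎

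## 6. $\operatorname{Diff}\mathcal B$ is connected for $d\ne4$

We make a diffeomorphism periodic one coordinate at a time. A form of the torus trick of Černavskiĭ, Kirby and Siebenmann does this near a sequence of parallel hyperplanes. An Eilenberg–Mazur swindle then removes what is left between the hyperplanes. The swindle keeps uniform bounds because the obstructions lie in a finite group.

No weight sequences occur in this section.

### 6.1. Uniform families

A *type* $\tau=(\mathsf c,\mathsf p,\mathsf f)$ is a partition of $\{1,\dots,d\}$ into compact, periodic and free directions. Put $\bar\tau=(\mathsf c,\mathsf p\cup\mathsf f,\emptyset)$.

For an integer $N\ge1$, let $\mathcal B(\tau,N)$ consist of those $f\in\mathcal B$ that

- vanish wherever $|x_i|\ge N$ for some $i\in\mathsf c$, and
- are $N$-periodic in $x_i$ for all $i\in\mathsf p$.

The set $G(\tau,N)=\operatorname{Diff}\mathcal B\cap(\mathrm{Id}+\mathcal B(\tau,N))$ is a group. It grows when $N$ is replaced by a multiple.

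A *$\tau$-family* is a family $(\Phi_\alpha)$ in one group $G(\tau,N)$, with an arbitrary index set, such that the functions $\Phi_\alpha-\mathrm{Id}$ are bounded in $\mathcal B$ and the Jacobians have a common positive lower bound. For a fixed index set, the $\tau$-families form a group. We regard a single diffeomorphism as a family with one member.

A *$\tau$-field* is a family of smooth maps $u_\alpha:I\times\mathbb R^d\to\mathbb R^d$, with all $u_\alpha(t)$ in one space $\mathcal B(\tau,N)$, such that each $(t,x)$-derivative of order $\ge0$ is bounded uniformly in $\alpha$. A $\tau$-family is *null* if it consists of the time-one maps of a $\tau$-field.

Equivalently, there are isotopies $\Phi_{\alpha,t}$ from $\mathrm{Id}$ to $\Phi_\alpha$ in one $G(\tau,N)$, with uniform bounds on all $(t,x)$-derivatives of $\Phi_{\alpha,t}-\mathrm{Id}$ and a uniform positive lower bound on the Jacobians. This description shows that the null families form a normal subgroup. We write $\sim_\tau$ for equivalence modulo this subgroup. Note that $\sim_{\bar\tau}$ implies $\sim_\tau$.

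We need three elementary facts.

**(N1)** Equivalence is preserved by reindexing, and it can be checked on the pieces of a finite partition of the index set. In particular, if only finitely many distinct pairs $(\Phi_\alpha,\Psi_\alpha)$ occur and each pair is equivalent, then the two families are equivalent.

**(N2)** A $\tau$-family is equivalent to every $\tau$-family that is uniformly sufficiently $C^1$-close to it, by linear interpolation. Hence the endpoints of a path in $G(\tau,N)$ that is continuous for the uniform $C^1$ norm are equivalent.

Suppose $1\in\mathsf c$ and $J$ is a bounded open interval. Call a family or field *supported in $J$* if all its members are trivial outside $\{x_1\in J_0\}$, for one compact interval $J_0\subset J$.

**(N3)** Suppose $1\in\mathsf c$. Conjugation by a fixed $\kappa\in\operatorname{Diff}\mathcal B(\mathbb R)$, acting on $x_1$, preserves equivalence classes. Hence every $\tau$-family is equivalent to one supported in any prescribed $J$. Moreover, a null family supported in $J$ is generated by a $\tau$-field supported in $J$.

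For the first assertion, conjugate by $(1-t)\mathrm{id}+t\kappa$. For the last, push a generating field forward by a $\kappa$ that fixes $J_0$ pointwise and maps $[-N,N]$ into $J$.

### 6.2. The topological input

We use the following classical theorems. Here $V=D^k\times T^{d-k}$, the subscript $\partial$ means fixing the boundary, and $Y=\mathrm{Top}(d)/O(d)$. By uniqueness of collars, one may equally fix a neighbourhood of the boundary.

**(T1)** The group $\operatorname{Homeo}_\partial(V)$ is locally contractible (Černavskiĭ; Edwards–Kirby [EK]).

**(T2)** For $d\le3$, the inclusion $\operatorname{Diff}_\partial(V)\to\operatorname{Homeo}_\partial(V)$ is a weak homotopy equivalence (Smale, Cerf, Hatcher; see [Ha] and [Ku, §1.1]).

**(T3)** For $d\ge5$, smoothing theory gives a weak equivalence from $\operatorname{Homeo}_\partial(V)/\operatorname{Diff}_\partial(V)$ onto a union of components of $\operatorname{Map}((V,\partial V),(Y,*))$; see [BL] and [KS, Essay V]. The quotient denotes the homotopy fibre of the map of classifying spaces, and we use the standard parallelization of $V$. The comparison map is defined by tangent microbundles, so it is compatible with passing to coverings.

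In particular, a topological isotopy rel boundary from the identity to a diffeomorphism $h$ has a class in $[(V,\partial V),(\Omega Y,*)]$. This class determines $[h]\in\pi_0\operatorname{Diff}_\partial(V)$, and $[h]$ is trivial if the class is trivial.

**(T4)** For $d\ge5$, the space $Y$ is simply connected, and $\pi_jY\cong\pi_j(\mathrm{Top}/O)$ is finite for $j\le d+1$; see [KS, Essay V, §5] and [KM].

For a type with $\mathsf f=\emptyset$, let $\Gamma(\tau)$ be the group $\bigcup_NG(\tau,N)$ modulo its null elements.

**Lemma 6.1.** *Let $d\ne4$ and $\mathsf f=\emptyset$. If $\mathsf c\ne\emptyset$, then $\Gamma(\tau)$ is an abelian torsion group. If $\mathsf c=\emptyset$, it is trivial.*

*Proof.* If $\mathsf c\ne\emptyset$, any two classes have representatives with disjoint supports, by (N3). So they commute.

Let $\Phi\in G(\tau,N)$ and $k=|\mathsf c|$. For a large multiple $N'$ of $N$, the map $x\mapsto\Phi(N'x)/N'$ induces some $h\in\operatorname{Diff}_\partial(V)$, with $T^{d-k}=\mathbb R^{d-k}/\mathbb Z^{d-k}$. Its displacement is $O(1/N')$. By (T1), we may choose $N'$ so that $h$ is topologically isotopic to the identity rel boundary.

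Suppose a power $h^n$ is smoothly isotopic to the identity rel a neighbourhood of the boundary. Lifting and rescaling the generating field gives a $\tau$-field whose time-one map differs from $\Phi^n$ by a deck translation. That translation is the identity if $k>0$, and is null if $k=0$. So $\Phi^n$ is null.

For $d\le3$ we may take $n=1$, by (T2). Let $d\ge5$. By (T4), the set $[(V,\partial V),(\Omega Y,*)]$ is finite. By (T3), the kernel of $\pi_0\operatorname{Diff}_\partial(V)\to\pi_0\operatorname{Homeo}_\partial(V)$ is therefore finite. This proves that $\Gamma(\tau)$ is torsion.

Finally let $k=0$, and let $\xi:T^d\to\Omega Y$ represent the class of the topological isotopy. Let $\mu:T^d\to T^d$ be multiplication by $o=\prod_{j=2}^{d+1}|\pi_jY|$. It is cellular for the standard cell structure, and $\Omega Y$ is a connected H-space.

If a map $T^d\to\Omega Y$ is null-homotopic on the $(j-1)$-skeleton, there is an obstruction class in $H^j(T^d;\pi_{j+1}Y)$ whose vanishing makes it null-homotopic on the $j$-skeleton. For $1\le j\le d$, the map $\mu^*$ multiplies this group by $o^j$, so it is zero. By induction, $\xi\circ\mu^d$ is null-homotopic.

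By (T3), the corresponding lift of $h$ along $\mu^d$ is smoothly isotopic to the identity. Up to a translation, this lift is the map obtained by replacing $N'$ with $o^dN'$. Hence $\Phi$ is null. ∎

### 6.3. Wrapping

Let $T_a$ denote translation by $ae_1$.

**Lemma 6.2.** *Suppose $1\in\mathsf f$, and let $\tau'$ be obtained from $\tau$ by making the direction $1$ periodic. For every $\tau$-family $(\Phi_\alpha)$ there is a $\tau'$-family $(W_{\alpha,a})$, indexed also by $a\in\mathbb R$, such that*
$$W_{\alpha,a}=\Phi_\alpha\quad\text{on }\{|x_1-a|\le1\}$$
*and $a\mapsto W_{\alpha,a}$ is continuous for the uniform $C^1$ norm.*

*Proof.* Let the integer $R\ge1$ bound all displacements, and put $S=T_{20R}$. Fix a diffeomorphism $\sigma$ of the first coordinate that is the identity for $x_1\le5R$ and equals $S$ for $x_1\ge6R$.

For $\Psi\in G(\tau,N)$ with displacement at most $R$, put $c(\Psi)=\sigma\Psi\sigma^{-1}\Psi^{-1}$. Following the first coordinate through the four maps shows that
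$$c(\Psi)=\mathrm{Id}\quad(x_1\le4R),\qquad c(\Psi)=S\Psi S^{-1}\Psi^{-1}\quad(x_1\ge28R).$$
Consequently $b(\Psi)=c(S\Psi S^{-1})\,c(\Psi)\,\Psi$ satisfies
$$b(\Psi)=\Psi\quad(x_1\le3R),\qquad b(\Psi)=S^2\Psi S^{-2}\quad(x_1\ge29R).$$
Conjugation by $\sigma$ or $S$ preserves $G(\tau,N)$, so $b(\Psi)\in G(\tau,N)$.

We have $b(\Psi)S^2=S^2b(\Psi)$ on $\{|x_1|\le3R\}$. So the restriction of $b(\Psi)$ to $\{0\le x_1\le40R\}$ extends to a smooth map $W(\Psi)$ commuting with $S^2$. This map equals $\Psi$ on $\{|x_1|\le3R\}$. It inherits the displacement, derivative and Jacobian bounds of $b(\Psi)$, and therefore lies in $G(\tau',40RN)$.

Set $W_{\alpha,a}=T_aW(T_{-a}\Phi_\alpha T_a)T_{-a}$. All bounds are uniform in $(\alpha,a)$. The $(a,x)$-derivatives of $W_{\alpha,a}-\mathrm{Id}$ are bounded too, which gives continuity in $a$. ∎

### 6.4. Reduction to periodic maps

**Proposition 6.3.** *Let $d\ne4$. Every $\tau$-family is $\tau$-equivalent to a $\bar\tau$-family with finitely many distinct members.*

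*Proof.* We use induction on $|\mathsf f|$, for all types and index sets at once. If $\mathsf f=\emptyset$, the family is precompact in the $C^1$ norm by the Arzelà–Ascoli theorem. Choose a sufficiently fine finite net from the family and apply (N2).

Now suppose, after renumbering, that $1\in\mathsf f$. Let $\tau'$ and $\tau''$ be obtained by making this direction periodic and compact, respectively. The induction hypothesis applies to both types, and $\overline{\tau'}=\bar\tau$. Let $(\Phi_\alpha)$ be a $\tau$-family.

*Step 1: straightening near parallel hyperplanes.* Take $W_{\alpha,a}$ from Lemma 6.2. By induction, $(W_{\alpha,a})\sim_{\tau'}(Q_{\alpha,a})$ for a $\bar\tau$-family with finitely many distinct members. Put $Q_\alpha=Q_{\alpha,0}$. For each fixed $(\alpha,a)$, (N2) gives
$$Q_{\alpha,a}\sim_{\tau'}W_{\alpha,a}\sim_{\tau'}W_{\alpha,0}\sim_{\tau'}Q_\alpha.$$
Only finitely many pairs $(Q_{\alpha,a},Q_\alpha)$ occur. By (N1), the families $(W_{\alpha,a})$ and $(Q_\alpha)$, both indexed by $(\alpha,a)$, are equivalent. So there is a $\tau'$-field $(u_{\alpha,a})$ with time-one maps $Q_\alpha W_{\alpha,a}^{-1}$.

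Choose $R>1+\sup|\Phi_\alpha-\mathrm{Id}|+\sup|u_{\alpha,a}|$ and an integer $\ell>2R+2$. Let $\chi$ be a smooth cutoff that equals $1$ on $[-R,R]$ and is supported in $[-R-1,R+1]$. Then
$$v_\alpha(t,x)=\sum_{n\in\mathbb Z}\chi(x_1-n\ell)\,u_{\alpha,n\ell}(t,x)$$
is a $\tau$-field. Let $Z_\alpha$ be its time-one map.

If $|x_1-n\ell|\le1$, the trajectory starting at $\Phi_\alpha(x)=W_{\alpha,n\ell}(x)$ stays in the region where $v_\alpha=u_{\alpha,n\ell}$. Hence $Z_\alpha\Phi_\alpha(x)=Q_\alpha(x)$. The $\tau$-family
$$\Psi_\alpha=Q_\alpha^{-1}Z_\alpha\Phi_\alpha$$
is therefore the identity on all the sets $\{|x_1-n\ell|\le1\}$. It suffices to prove that $(\Psi_\alpha)$ is null, since then $(\Phi_\alpha)\sim_\tau(Q_\alpha)$.

*Step 2: the pieces between the hyperplanes.* Let $(k_{\alpha,n})$, with $n\in\mathbb Z$, be a $\tau''$-family supported in an interval $J$ of length $\ell$. Define
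$$\Pi(k_{\alpha,n})=\Big(\prod_{n\in\mathbb Z}T_{n\ell}\,k_{\alpha,n}\,T_{-n\ell}\Big)_\alpha.$$
The factors have disjoint supports, so this is a $\tau$-family. For fixed $J$, the map $\Pi$ is a homomorphism. It takes null families to null families: by (N3) the generating fields can be supported in $J$, and the sum of their translates is a $\tau$-field.

Each $\Psi_\alpha$ fixes a neighbourhood of every hyperplane $x_1=n\ell$, so it preserves the slabs between them. Hence $(\Psi_\alpha)=\Pi(g_{\alpha,n})$ for a $\tau''$-family $(g_{\alpha,n})$ supported in $(0,\ell)$.

By induction, $(g_{\alpha,n})\sim_{\tau''}(h_{\alpha,n})$ for a $\overline{\tau''}$-family with finitely many distinct members. By Lemma 6.1, their classes generate a **finite** subgroup $\Gamma_0$ of $\Gamma(\overline{\tau''})$.

*Step 3: the swindle.* Define $s_{\alpha,n}\in\Gamma_0$ for all $n\in\mathbb Z$ by
$$s_{\alpha,0}=1,\qquad s_{\alpha,n+1}=s_{\alpha,n}[h_{\alpha,n}].$$
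For each element of $\Gamma_0$, fix one representative supported in $(0,\ell/2)$. Let $r_{\alpha,n}$ be the representative of $s_{\alpha,n}$. Since $\Gamma_0$ is finite, $(r_{\alpha,n})$ is a $\tau''$-family, and (N1) gives
$$(g_{\alpha,n})\sim_{\tau''}(r_{\alpha,n}^{-1}\,r_{\alpha,n+1}).$$

Put $r'_{\alpha,n}=T_{\ell/2}r_{\alpha,n}T_{-\ell/2}$ and $r''_{\alpha,n}=T_\ell r_{\alpha,n}T_{-\ell}$. By (N3), the families $r$, $r'$ and $r''$ are equivalent. Therefore
$$(\Psi_\alpha)\ \sim_\tau\ \Pi\big(r_{\alpha,n}^{-1}\,r'_{\alpha,n+1}\big)\ =\ \Pi\big(r'_{\alpha,n+1}\,(r''_{\alpha,n+1})^{-1}\big)\ \sim_\tau\ (\mathrm{Id}).$$
The first equivalence uses $J=(0,\ell)$, and the last uses $J=(\ell/2,3\ell/2)$. The equality regroups the same disjointly supported factors. This completes the induction. ∎

**Corollary 6.4.** *If $d\ne4$, every $\Phi\in\operatorname{Diff}\mathcal B$ is the time-one map of a smooth field on $I\times\mathbb R^d$ that is bounded together with all its derivatives.*

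*Proof.* Apply Proposition 6.3 to the single map $\Phi$, with all directions free. Then $\Phi$ is equivalent to a map that is periodic in every direction. That map is null by Lemma 6.1. ∎

## 7. Proof of Theorem B

In all cases $\mathcal G_{\mathcal A}=\operatorname{Diff}_0\mathcal A$, by Theorem A or, for the unweighted classes, by [NR]. We compare components by the usual density argument (cf. [Pa]). It rests on the fact that $\inf_x\det D\Phi(x)>0$ is an open condition for the uniform $C^1$ norm.

(a) Corollary 6.4 gives $\mathcal G_{\mathcal B}=\operatorname{Diff}\mathcal B$, so $\operatorname{Diff}\mathcal B$ is connected. Given $\Phi\in\operatorname{Diff}\mathcal B^{[M]}$, join it to $\mathrm{Id}$ by a polygonal path in $\operatorname{Diff}\mathcal B$.

Take $\psi$ from Lemma 2.1 with $\hat\psi$ compactly supported, and let $\psi_\varepsilon$ be its dilates, normalized to have integral one. For $f\in\mathcal B$, Bernstein's inequality gives $f*\psi_\varepsilon\in\mathcal B^{[M]}$, and $f*\psi_\varepsilon\to f$ in the uniform $C^1$ norm. So we can move the interior vertices of the path into $\mathrm{Id}+\mathcal B^{[M]}$ while keeping the Jacobians bounded below along the path. Hence $\Phi\in\operatorname{Diff}_0\mathcal B^{[M]}$.

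(b) Each remaining class embeds continuously in the Banach space $C_0^1$ of maps that vanish at infinity together with their first derivative. The image is dense. For the unweighted classes this is clear. For a weighted class and $f\in\mathcal D$, we have $f*\psi_\varepsilon\to f$ in $C^1_0$, now with $\psi$ taken from that class. Moreover, $f*\psi_\varepsilon$ is a $C^1_0$-limit of finite Riemann sums of translates of $\psi_\varepsilon$, and these sums lie in $\mathcal A$.

Let $G^1=\{\Phi\in\mathrm{Id}+C^1_0:\inf\det D\Phi>0\}$. This is a topological group, and it is open in $\mathrm{Id}+C^1_0$. By density, every component of $G^1$ meets $\operatorname{Diff}\mathcal A$. Also, a path in $G^1$ with endpoints in $\operatorname{Diff}\mathcal A$ can be replaced by a polygonal path in $\operatorname{Diff}\mathcal A$ with the same endpoints. So inclusion induces an isomorphism
$$\operatorname{Diff}\mathcal A/\operatorname{Diff}_0\mathcal A\cong\pi_0G^1,$$
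whose right side does not depend on $\mathcal A$.

For $\mathcal A=\mathcal D$, the left side is the group of compactly supported diffeomorphisms modulo compactly supported smooth isotopy. This is $\pi_0\operatorname{Diff}_\partial(D^d)$. By the theorems of Smale and Cerf, it is trivial for $d\le3$ and isomorphic to $\Theta_{d+1}$ for $d\ge5$; see [Ce] and [Ku, §1.1]. The latter groups are finite, and $\Theta_7\cong\mathbb Z/28$ [KM]. ∎

## References

[BL] D. Burghelea, R. Lashof, *The homotopy type of the space of diffeomorphisms. I*, Trans. Amer. Math. Soc. 196 (1974), 1–36.

[Ce] J. Cerf, *La stratification naturelle des espaces de fonctions différentiables réelles et le théorème de la pseudo-isotopie*, Publ. Math. IHÉS 39 (1970), 5–173.

[EK] R. D. Edwards, R. C. Kirby, *Deformations of spaces of imbeddings*, Ann. of Math. 93 (1971), 63–88.

[G1] H. Glöckner, *Measurable regularity properties of infinite-dimensional Lie groups*, arXiv:1601.02568.

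[G2] H. Glöckner, *Lie groups of real analytic diffeomorphisms are $L^1$-regular*, arXiv:2007.15611.

[GS] H. Glöckner, A. Suri, *$L^1$-regularity of strong ILB-Lie groups*, arXiv:2410.02909.

[Ha] A. Hatcher, *A proof of the Smale conjecture, $\mathrm{Diff}(S^3)\simeq O(4)$*, Ann. of Math. 117 (1983), 553–607.

[KM] M. Kervaire, J. Milnor, *Groups of homotopy spheres. I*, Ann. of Math. 77 (1963), 504–537.

[KMR] A. Kriegl, P. W. Michor, A. Rainer, *An exotic zoo of diffeomorphism groups on $\mathbb R^n$*, Ann. Global Anal. Geom. 47 (2015), 179–222.

[KS] R. C. Kirby, L. C. Siebenmann, *Foundational Essays on Topological Manifolds, Smoothings, and Triangulations*, Princeton University Press, 1977.

[Ku] A. Kupers, *Some finiteness results for groups of automorphisms of manifolds*, Geom. Topol. 23 (2019); arXiv:1612.09475.

[MM] P. W. Michor, D. Mumford, *A zoo of diffeomorphism groups on $\mathbb R^n$*, Ann. Global Anal. Geom. 44 (2013), 529–540.

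[NR] D. N. Nenning, A. Rainer, *The Trouvé group for spaces of test functions*, arXiv:1711.01196.

[Pa] R. S. Palais, *Homotopy theory of infinite dimensional manifolds*, Topology 5 (1966), 1–16.

[RS] A. Rainer, G. Schindl, *Equivalence of stability properties for ultradifferentiable function classes*, RACSAM 110 (2016), 17–32.

[Y] L. Younes, *Shapes and Diffeomorphisms*, Springer, 2010.
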